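\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\ov{\overline}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\begin{center}
{\large\bf Tensor square of the model representation:\\
Plancherel decomposition from shifts in imaginary direction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A tensor product of two infinite-dimensional unitary representations of a semisimple group usually has infinite multiplicities. Explicit decompositions with finite multiplicities come mainly from three sources.

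1. {\it Berezin representations}, i.e., products of a highest weight representation and its conjugate \cite{Puk}, \cite{Ber}, \cite{UU}. They exist only for Hermitian groups.

2. {\it Degenerate principal series}, where Mackey theory reduces the problem to $L^2$ on a homogeneous space.

3. {\it Very singular representations}, which are treated by Howe duality and its extensions \cite{DS}.

\smallskip

Neretin \cite{Ner} found that, in the Plancherel decomposition of a Berezin representation of ${\rm SL}(2,\R)$, the overalgebra $sl_2\oplus sl_2$ shifts the spectral parameter in the imaginary direction. He asked how general this is. Further cases were worked out in \cite{Mol}, \cite{NerGL}, see also \cite{After}. These works start from a known spectral decomposition. We go in the opposite direction.

\smallskip

{\sc Question.} Can one find the shift operators first, and derive an unknown Plancherel decomposition from them?

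\smallskip

We do this for the {\it model representation} $T$ of the complex groups $D_n$, $E_6$, $E_7$, $E_8$. It is the spherical unitary representation attached to the largest spherical nilpotent orbit. This orbit is rigid, so $T$ is not parabolically induced. The spherical function of $T$ is $\prod_{\alpha>0}\ch^{-1}\frac{(x,\alpha)}2$, and its square plays the role of a Berezin kernel for these root systems.

Theorem 1 gives the complete decomposition of $T\otimes T$. For $E_8$ it says that
$$
T\otimes T\;\simeq\;135\cdot\int^\oplus(\text{all unitary principal series, each taken once}).
$$
The 135 copies are separated by an algebra of $W(D_8)$-invariant polynomials. On each copy the Plancherel density of the spherical vector is a product of $\Gamma$-functions, in which roots of even and odd height enter differently. For $E_7$, $E_6$, $D_n$ the multiplicities are $36$, $3$, $\frac12\binom{2l}{l}$, where $l=[n/2]$. Theorem 2 gives an explicit difference operator coming from the overalgebra. As far as I know, the decomposition is new in each of these types.

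The proof uses no realization of $T$ in a function space. The overalgebra has a second module, which decomposes discretely. There one can read off zeros and poles of the shift operators. They allow us to move contours, and so to show that a certain integral is a trace on an algebra having only one trace.

Writing traces as contour integrals with periodic weights is an idea from the theory of generalized Weyl algebras and Coulomb branches \cite{EKRS}, \cite{Gai}. Lemma 2 is modelled on Knop's Harish-Chandra homomorphism \cite{Knop}; a related algebra of invariants was determined by Loke and Savin \cite{LS}. Related $p$-adic results are discussed in Section 11.

\medskip

{\bf 1. Even and odd roots.}
Let $G$ be the adjoint complex group of type $D_{2l}$, $D_{2l+1}$ ($l\ge2$), $E_6$, $E_7$ or $E_8$, and $K$ a maximal compact subgroup. The symbols $\fg$, $\fh$, $\fn$, $R\supset R^+$, $W$, $w_0$, $\rho$ have their usual meaning. We normalize the invariant form by $(\alpha,\alpha)=2$ for $\alpha\in R$, identify $\fh$ with $\fh^*$, and write $\xi_\beta=(\xi,\beta)$. Put
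$$
\fa=\{\xi\in\fh_\R:\ w_0\xi=-\xi\},\qquad r=\dim\fa,\qquad S=R\cap\fa .
$$
The intersection $\Lambda$ of $\fa$ with the root lattice is spanned by $S$. Let $\Lambda^+$ be the set of its dominant elements. Call $\sigma\in\Lambda$ {\it even} or {\it odd} according to the parity of the height $(\sigma,\rho)$. This splits $S$ into the set $S_0$ of even roots and the set $S_1$ of odd roots.

Let $S_*$ be the set of orthogonal projections to $\fa$ of the roots in $R\setminus S$; each of them comes from two roots. For $D_{2l}$, $E_7$, $E_8$ we have $\fa=\fh_\R$ and $S_*=\varnothing$. For $D_{2l+1}$ and $E_6$, the set $S\cup S_*$ is a root system of type $B_{2l}$ or $F_4$ respectively, with short roots $S_*$. Put
$$
\Delta_0=S_0\cup S_*,\qquad \Delta_1=S_1\cup S_* .
$$
The centralizer $W_\fa$ of $w_0$ is the Weyl group of $S\cup S_*$. An element of $W$ taking a regular point of $\fa_\C$ into $\fa_\C$ lies in $W_\fa$. Let $W_0\subset W_\fa$ be the subgroup preserving parity, and let $N$ be its index:
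$$
\begin{array}{c|ccccc}
G& D_{2l}&D_{2l+1}&E_6&E_7&E_8\\ \hline
S& D_{2l}&D_{2l}&D_4&E_7&E_8\\
S_0& D_l\times D_l&D_l\times D_l&4A_1&A_7&D_8\\
|W_0|&2^{2l}\,l!^2&2^{2l+1}\,l!^2&384&2\cdot8!&2^7\cdot 8!\\
N&\frac12\binom{2l}l&\frac12\binom{2l}l&3&36&135
\end{array}
$$
Write $\beta^\vee=2\beta/(\beta,\beta)$. The following facts are checked by inspection.

\smallskip

(R1) $-1\in W_0$. The reflections in $W_0$ are the $s_\beta$ with $\beta\in\Delta_0$.

(R2) $W_0$ is transitive on $S_1$ and on $S_*$. Hence each $\beta\in\Delta_1$ is $W_0$-conjugate to the projection of a simple root of $R$.

(R3) For $\beta\in S\cup S_*$, we have $(\Lambda,\beta)=\Z$, and $\beta^\vee$ is a primitive vector of $\Lambda$.

\smallskip

Define a $W_0$-invariant meromorphic function on $\fa_\C$ by
\begin{equation}\label{m}
m(\xi)=\frac{\prod_{\beta\in\Delta_1}\Gamma(1+\xi_\beta)}
{\prod_{\beta\in\Delta_0}\Gamma(\xi_\beta)}
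={\rm const}\cdot\prod_{\alpha\in R^+}\xi_\alpha\cdot
\frac{\prod_{\beta\in S_0\cap R^+}\sin\pi\xi_\beta}
{\prod_{\beta\in S_1\cap R^+}\sin\pi\xi_\beta}.
\end{equation}
It is positive at regular points of $i\fa$. The last fraction is $\Lambda$-periodic, since the sum of the positive roots of $S$ has even products with $\Lambda$.

\smallskip

{\sc Lemma 1.} {\it For nonzero $s\in\fa$, we have $\sum_{S_1}|s_\beta|>\sum_{S_0}|s_\beta|$. In particular, $m(is)$ decreases exponentially.}

\smallskip

{\sc Proof.} The function
$$
\chi(t)=r+\sum_{S_0}\cos ts_\beta-\sum_{S_1}\cos ts_\beta
$$
consists of values of the adjoint character of the compact group with root system $S$. By Serre's inequality \cite{Ser}, these values are $\ge-r$. If $h$ is the Coxeter number of $S$, then $S_0$ has rank $r$ and all its components have Coxeter number $h/2-1$. Hence $\chi(0)=-r$ and $\chi''(0)=4|s|^2$. Therefore
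$$
\sum_{S_1}|s_\beta|-\sum_{S_0}|s_\beta|
=\frac2\pi\int_0^\infty\frac{\chi(t)-\chi(0)}{t^2}\,dt>0.\qquad\square
$$

{\bf 2. Model representation.}
Let $A$ be the quotient of $U(\fg)$ by the maximal ideal with infinitesimal character $\rho/2$. It carries the standard filtration. We use three known results.

\smallskip

(A1) Under the adjoint action, $A=\bigoplus_{\mu\in\Lambda^+}V_\mu$, where $V_\mu$ is the irreducible module with highest weight $\mu$ (McGovern \cite{McG}).

(A2) The associated variety of $A$ is the closure of the model orbit $\cO$, see \cite{McG}. In the order of our table, $\cO$ is $(3,2^{2l-2},1)$, $(3,2^{2l-2},1^3)$, $3A_1$, $4A_1$, $4A_1$, and $\dim\cO=|R^+|+r$. The variety $\ov\cO$ is normal, and $\C[\ov\cO]$ has the decomposition (A1), see \cite{Cos}, and \cite{AHV} for $E_8$. Consequently $\gr A=\C[\ov\cO]$.

(A3) The Harish-Chandra bimodule $A$ is unitarizable. For $D_n$ see \cite{Bar}, \cite{BP}. In the exceptional types $A$ is a unipotent bimodule \cite{LMM}, \cite{MM}, and all such bimodules are unitarizable \cite[Corollary 5.23]{DM}.

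\smallskip

We spell out (A3). Let $\tau$ be the conjugation of $\fg$ fixing the Lie algebra of $K$. Since $-\rho\in W\rho$, it extends to an antilinear automorphism of $A$. Similarly, $X\mapsto-X$ extends to an antiautomorphism $u\mapsto\check u$. The projection $\tr:A\to V_0=\C$ satisfies $\tr uv=\tr vu$. Then $A$ is the space of $K$-finite vectors of an irreducible unitary representation $T$ of the real group $G$, with
\begin{equation}\label{act}
T(X)u=Xu-u\,\tau(X),\qquad \langle u,v\rangle=\tr\bigl(u\,\tau(v)\bigr).
\end{equation}

Let $x_\mu\in V_\mu$ be a highest vector and $d(\mu)$ its filtration degree. Since $\gr A$ is a commutative domain, $x_\mu x_\nu=x_\nu x_\mu$ is a nonzero multiple of $x_{\mu+\nu}$, and $d$ extends to a linear function on $\fa$.

To find $d$, note that $\C[\ov\cO]^{\fn}$ has transcendence degree $r$. So generic orbits of $\exp\fn$ in $\cO$ have dimension $|R^+|$, and the moment map $\cO\to\fn^*$ is dominant. Let $\beta_1,\dots,\beta_r$ be Kostant's cascade of orthogonal roots. By \cite{Kos}, the weights of $\C[\fn^*]^{\fn}$ span $\fa$, and an invariant of weight $\sum n_j\beta_j$ has degree $\sum n_j$. Thus $2d(\mu)=(\mu,\sum\beta_j)$.

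In type $D$ this gives $d(\mu)=\mu_1+\mu_3+\dots+\mu_{2l-1}$. In type $E$, the coordinates of $\sum\beta_j$ in Bourbaki's simple roots are
$$
(2,2,4,6,4,2),\qquad(2,5,6,8,7,4,3),\qquad(4,8,10,14,12,8,6,2).
$$
These values imply
\begin{equation}\label{d}
d(\sigma)\equiv(\sigma,\rho)\ \ ({\rm mod}\ 2)\quad\text{on }\Lambda,\qquad
\lim_{t\to1}(1-t)^r\sum_{\mu\in\Lambda^+}t^{2d(\mu)}=\frac1{|W_0|}.
\end{equation}
Indeed, the inverse of the limit is the product of the values of $2d$ on the basic self-dual dominant weights, multiplied by the index of $\Lambda$ in the lattice they span. In the order of our table, these indices are $4,2,1,2,1$.

\medskip

{\bf 3. Tensor product.}
The algebra $M=A\otimes A$ is dense in the space of $T\otimes T$. Embed $\fg$ in $M$ diagonally and put $\Tr=\tr\otimes\tr$. The action of $\fg$ and the inner product on $M$ are again given by (\ref{act}). Let $B=M^G$ be the algebra of invariants of the adjoint action, and let $u\mapsto u^\natural$ be the invariant projection $M\to B$. Left and right multiplications by $B$ commute with $\fg$.

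The algebra $M$, which is generated by the overalgebra $\fg\oplus\fg$, also acts on $A$:
\begin{equation}\label{aux}
u\otimes v:\quad x\mapsto ux\check v .
\end{equation}
The diagonal $\fg$ acts here by the adjoint representation. Hence $b\in B$ acts on $V_\mu$ by a scalar, which we denote by $b(\mu+\rho)$.

Choose a basis $X_i$ of the Lie algebra of $K$ with $(X_i,X_j)=-\delta_{ij}$. Put
$$
Y_i=X_i\otimes1-1\otimes X_i .
$$
These elements and the diagonal $\fg$ generate $M$. The operator $Y_i:x\mapsto X_ix+xX_i$ is symmetric on $A$, and the diagonal $X_i$ are skew-symmetric. So every operator $v\in M$ on $A$ has an adjoint $v^*\in M$.

\medskip

{\bf 4. Principal series.}
For $\sigma\in\Lambda$, $s\in\fa$, let $I(\sigma,s)$ be the representation of $G$ unitarily induced from the character
$$
\exp(x+iy)\mapsto e^{2i(s,x)-i(\sigma,y)},\qquad x,y\in\fh_\R,
$$
of a Borel subgroup. Its left and right infinitesimal characters are
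$$
\zeta=is-\sigma/2\qquad\text{and}\qquad\zeta+\sigma=-\ov\zeta .
$$
A $K$-type $V$ occurs in it with the weight multiplicity $\dim V[-\sigma]$. These representations are irreducible, and two of them are equivalent exactly when their parameters are $W$-conjugate. By Zhelobenko's classification (see \cite[Section 2.1]{BP}), for regular $s$ no other irreducible Harish-Chandra bimodule has the same pair of infinitesimal characters.

The spherical function of $I(0,s)$ is $\varphi_{is}$, where
$$
\varphi_\xi(\exp x)=\prod_{\alpha\in R^+}\frac{\rho_\alpha}{\xi_\alpha}\cdot
\frac{\sum_{W}\det w\;e^{2(w\xi,x)}}{\sum_{W}\det w\;e^{2(w\rho,x)}},\qquad x\in\fh_\R .
$$
The spherical function of $T$ is $\varphi_{\rho/2}(\exp x)=\prod_{R^+}\ch^{-1}(x_\alpha/2)$.

\medskip

{\bf 5. Spectral decomposition.}
Put $C^{-1}=\int_\fa m(is)\,ds$.

\smallskip

{\sc Theorem 1.} a) {\it The eigenvalues $b(\mu+\rho)$ define an isomorphism of $B$ onto the algebra $\C[\fa]^{W_0}$ of $W_0$-invariant polynomials.}

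b) {\it There is a unitary equivalence
\begin{equation}\label{main}
T\otimes T\;\simeq\int^\oplus_{(\Lambda\times\fa)/W_0}I(\sigma,s)\,ds
\;\simeq\;N\cdot\int^\oplus_{(\Lambda\times\fa)/W_\fa}I(\sigma,s)\,ds ,
\end{equation}
and the last integral is multiplicity free. In the first integral, the operator $u\mapsto b_1ub_2$, where $b_1,b_2\in B$, becomes multiplication by $b_1(is-\sigma/2)\,b_2(is+\sigma/2)$.}

c) {\it The spectral measure of the vector $1\otimes1$ is the image of $C\,m(is)\,ds$ on the component $\sigma=0$. In particular,}
\begin{equation}\label{ber}
\prod_{\alpha\in R^+}\ch^{-2}\frac{x_\alpha}2=
C\int_\fa\varphi_{is}(\exp x)\,
\frac{\prod_{\beta\in\Delta_1}\Gamma(1+is_\beta)}{\prod_{\beta\in\Delta_0}\Gamma(is_\beta)}\,ds .
\end{equation}

For $D_{2l}$, $E_7$, $E_8$ the spectrum is the whole tempered dual of $G$. The proof occupies Sections 6--9. The word ``generic'' will mean ``outside a proper algebraic subset''.

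\medskip

{\bf 6. Algebra of invariants.}

\smallskip

{\sc Lemma 2.} {\it The eigenvalues $b(\mu+\rho)$ define an isomorphism $B\simeq\C[\fa]^{W'}$, where $W'\subset W_\fa$ is a subgroup of order $|W_0|$.}

\smallskip

{\sc Proof.} Let $b\in B$ have filtration degree $k$, and let $\nu_0,\dots,\nu_k\in\Lambda^+$. The commutator
$$
[\dots[b,x_{\nu_0}\otimes1],\dots,x_{\nu_k}\otimes1]
$$
has degree less than $\sum d(\nu_j)$. Under (\ref{aux}) it sends $x_\mu$ to
$$
(\nabla_{\nu_0}\cdots\nabla_{\nu_k}b)(\mu+\rho)\cdot x_{\nu_0}\cdots x_{\nu_k}x_\mu,
\qquad \nabla_\nu b(\xi):=b(\xi+\nu)-b(\xi).
$$
The product of highest vectors has degree exactly $d(\mu)+\sum d(\nu_j)$, so its coefficient vanishes. Hence $b(\xi)$ is the restriction of a polynomial of degree $\le k$. For an element of the center of the diagonal $U(\fg)$, it is the Harish-Chandra polynomial restricted to $\fa$.

We obtain a graded homomorphism
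$$
\gr B=\C[\ov\cO\times\ov\cO]^G\to\C[\fa].
$$
Its source is a finitely generated normal domain. Since all $V_\mu$ are self-dual, its Hilbert series is $\sum_{\Lambda^+}t^{2d(\mu)}$, and its dimension is $r$. The image contains the restrictions of all $W$-invariant polynomials, so it also has dimension $r$. Thus the homomorphism is injective. Therefore $B$ embeds in $\C[\fa]$ with preservation of degrees, and $B$ is normal because $\gr B$ is.

The ring $\C[\fa]$ is integral over the restrictions of $W$-invariants, and these restrictions separate generic $W_\fa$-orbits. By Galois theory, the fraction field of $B$ is $\C(\fa)^{W'}$ for some $W'\subset W_\fa$. Normality gives $B=\C[\fa]^{W'}$. Molien's formula and (\ref{d}) give $|W'|=|W_0|$. $\square$

\medskip

{\bf 7. Shift operators.}
Let $P_\mu$ be the projection of $A$ onto $V_\mu$, with $P_\mu=0$ for nondominant $\mu$. For $u,v\in M$, $\sigma\in\Lambda$ and $\xi=\mu+\rho\in\Lambda^++\rho$, put
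$$
\gamma^{u,v}_\sigma(\xi)=\frac{\trace(P_\mu\,u\,P_{\mu+\sigma}\,v\,P_\mu)}{\dim V_\mu}.
$$
This vanishes unless $\sigma$ is a weight of the $G$-module generated by $v$. So $\sigma$ can be restricted to a finite $W'$-stable set $\Sigma$. For $b\in B$ we have
\begin{equation}\label{disc}
(ubv)^\natural(\xi)=\sum_{\sigma\in\Sigma}\gamma_\sigma^{u,v}(\xi)\,b(\xi+\sigma),
\qquad \xi\in\Lambda^++\rho .
\end{equation}

For generic $\xi$, the points $\xi+\sigma$ lie in different $W'$-orbits. So we can choose $b_1,\dots,b_{|\Sigma|}\in B$ with
\begin{equation}\label{delta}
\delta(\xi):=\det\bigl(b_j(\xi+\sigma)\bigr)_{j,\sigma}\not\equiv0 .
\end{equation}
By Cramer's rule, $\gamma_\sigma^{u,v}$ agrees at generic points of $\Lambda^++\rho$ with a rational function $c_\sigma^{u,v}$, and
\begin{equation}\label{shift}
(ubv)^\natural(\xi)=\sum_{\sigma}c_\sigma^{u,v}(\xi)\,b(\xi+\sigma)
\end{equation}
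identically on $\fa_\C$. This identity determines the coefficients, and hence
\begin{equation}\label{equiv}
c^{u,v}_{w\sigma}(w\xi)=c^{u,v}_\sigma(\xi),\qquad w\in W'.
\end{equation}
By (\ref{m}), the function $m$ is Weyl's dimension polynomial times a periodic function. So cyclicity of the trace gives
\begin{equation}\label{bal}
(m\,c^{u,v}_\sigma)(\xi)=(m\,c^{v,u}_{-\sigma})(\xi+\sigma).
\end{equation}

{\sc Lemma 3.} a) {\it For each $\sigma\in\Lambda$ there are $u,v\in M$ with $c_\sigma^{u,v}\ne0$.}

b) {\it $W'=W_0$.}

\smallskip

{\sc Proof.} a) Call $\sigma$ a {\it shift of $v$} if $P_{\mu+\sigma}vP_\mu\ne0$ for a Zariski dense set of $\mu$. This is equivalent to $c_\sigma^{v^*,v}\neq0$, and then $P_{\mu+\sigma}vP_\mu\ne0$ for all generic $\mu$. Each $\nu\in\Lambda^+$ is a shift of $x_\nu\otimes1$, and $-\nu$ is a shift of the adjoint element. It remains to show that a sum of shifts is a shift.

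Let $\sigma_1$, $\sigma_2$ be shifts of $v_1$, $v_2$, and let $E$ be the $G$-module generated by $v_1$. For generic $\mu$ we have $P_{\mu+\sigma_1}EV_\mu=V_{\mu+\sigma_1}$. Moreover, on $EV_\mu$ the projection $P_{\mu+\sigma_1}$ is a linear combination of fixed elements $b_j$, chosen as in (\ref{delta}). Hence $\sigma_1+\sigma_2$ is a shift of a basis element of the finite-dimensional space $\sum_jv_2b_jE$.

b) Let $S'$ be the set of shifts of the $Y_i$. It is $W'$-stable by (\ref{equiv}). Each shift of a product is a sum of shifts of the factors, and the diagonal $\fg$ preserves every $V_\mu$. So, by a), $S'$ generates $\Lambda$.

The map $x\mapsto\check x$ acts on $V_\mu$ by $(-1)^{d(\mu)}$ and anticommutes with $Y_i$. By (\ref{d}),
\begin{equation}\label{odd}
P_{\mu+\sigma}Y_iP_\mu=0\qquad\text{unless }\sigma\in S_1 .
\end{equation}
Thus $W'$ permutes a set of odd generators of $\Lambda$, and therefore preserves parity. So $W'\subset W_0$, and the orders are equal. $\square$

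\smallskip

This proves Theorem 1a.

\medskip

{\bf 8. Zeros, poles and holomorphic continuation.}
Fix $u,v$ and write $c_\sigma=c_\sigma^{u,v}$. Denote by $H(\beta,j)$ the hyperplane $\xi_\beta=j$.

\smallskip

{\sc Lemma 4.} a) {\it The poles of $c_\sigma$ are simple. They lie on hyperplanes $H(\beta,j)$ such that $\beta\in\Delta_0$, $j\in\Z$, and
$$\sigma':=\sigma-(j+\sigma_\beta)\beta^\vee\in\Sigma\setminus\{\sigma\}.$$}

b) {\it If $\beta\in S_*$ and $j\ge1$, then $c_\sigma$ has no pole on $H(\beta,j)$.}

c) {\it Let $j\ge1$ be an integer. Then $c_\sigma$ vanishes on $H(\beta,j)$ if $\beta\in S_1$ and $j+\sigma_\beta\le0$, and also if $\beta\in S_*$ and $j+\sigma_\beta=0$.}

\smallskip

{\sc Proof.} Let $H$ be an irreducible hypersurface. Suppose that $w(\xi+\sigma)=\xi+\sigma'$ on $H$, with $w\in W_0$ and $\sigma\ne\sigma'$. Then $w$ is a reflection $s_\beta$, $H=H(\beta,j)$, and $\sigma'$ is given by the formula in a). By (R1) and (R3), $\beta\in\Delta_0$ and $j\in\Z$. Thus, according to the $W_0$-orbit of $\xi+\sigma$ at a generic $\xi\in H$, the set $\Sigma$ splits into singletons and such pairs.

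For each pair,
$$
b(\xi+\sigma')=b\bigl(\xi+\sigma-(\xi_\beta-j)\beta^\vee\bigr).
$$
Rewrite (\ref{shift}) using, in place of the functional $b\mapsto b(\xi+\sigma')$, the functional
$$
b\mapsto\frac{b(\xi+\sigma)-b(\xi+\sigma')}{\xi_\beta-j}.
$$
It is polynomial in $\xi$, and on $H$ it is the derivative of $b$ at $\xi+\sigma$ along $\beta^\vee$. Since $j+\sigma_\beta\ne0$, the point $\xi+\sigma$ has trivial stabilizer for generic $\xi\in H$. So the new functionals on $B$ are linearly independent at a generic point of $H$. By Cramer's rule their coefficients are regular there. This proves a).

In b) and c) we may assume, by (R2) and (\ref{equiv}), that $\beta$ is the projection of a simple root. For an integer $j\ge1$, the set $(\Lambda^++\rho)\cap H(\beta,j)$ is then Zariski dense in $H(\beta,j)$, by (R3). At its generic points, compare the rewritten formula with (\ref{disc}).

Formula (\ref{disc}) contains no derivatives. So the coefficients of the divided differences vanish on $H(\beta,j)$, which proves b). In c), $\sigma$ is a singleton, so $c_\sigma=\gamma_\sigma$ at these points. This is zero, because $(\mu+\sigma,\beta)=j-1+\sigma_\beta<0$. $\square$

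\smallskip

{\sc Lemma 5.} {\it The function $m\,c_\sigma$ is holomorphic when ${\rm Re}\,\xi$ lies in a neighborhood of the segment $[0,-\sigma/2]$. In this tube it decreases exponentially as ${\rm Im}\,\xi\to\infty$.}

\smallskip

{\sc Proof.} The poles of $m$ are simple and lie on $H(\beta,j)$ with $\beta\in S_1$, $j\in\Z\setminus\{0\}$. Consider a hyperplane $H(\beta,j)$, $j\in\Z$, meeting the segment. Changing the sign of $\beta$, we may assume that $j=0$ or $1\le j\le-\sigma_\beta/2$. There are three cases.

--- If $\beta\in S_0$, a possible pole of $c_\sigma$ is cancelled by a zero of $m$.

--- If $\beta\in S_*$, the same holds for $j=0$, and for $j\ge1$ Lemma 4b applies.

--- If $\beta\in S_1$, both factors are regular for $j=0$. For $j\ge 1$ the pole of $m$ is cancelled by Lemma 4c.

This proves holomorphy. After multiplication by finitely many linear factors that clear the denominators in the tube, the exponential bound follows from Lemma 1. By the maximum principle, division by these factors preserves the bound in a slightly smaller tube. $\square$

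\medskip

{\bf 9. Proof of Theorem 1.}
{\it The trace.} For $u\in M$, put
$$
L(u)=C\int_\fa u^\natural(is)\,m(is)\,ds .
$$
Apply (\ref{shift}) with $b=1$ and move each contour by Lemma 5:
\begin{equation}\label{L}
L(uv)=C\sum_\sigma\int_\fa(m\,c_\sigma^{u,v})(is-\sigma/2)\,ds .
\end{equation}
By (\ref{bal}), $L(uv)=L(vu)$. Hence $L$ vanishes on $[\fg\oplus\fg,M]$, which is the sum of all $V_\mu\otimes V_\nu$ with $(\mu,\nu)\ne(0,0)$. Since $L(1)=1$, we get $L=\Tr$.

Define sesquilinear forms on $M$ by
$$
h_{\sigma,s}(u,v)=C\cdot(m\,c_\sigma^{u,\tau(v)})(\zeta),\qquad \zeta=is-\sigma/2 .
$$
They are continuous in $s$ and $W_0$-invariant in $(\sigma,s)$. Formula (\ref{L}) becomes
\begin{equation}\label{par}
\langle u,v\rangle=\sum_{\sigma\in\Lambda}\int_\fa h_{\sigma,s}(u,v)\,ds .
\end{equation}

{\it Positivity.} Let $\cP$ be the linear span of the functions $p(\sigma,s)=b(\zeta)\,b'(\zeta+\sigma)$, where $b,b'\in B$. The map $\tau$ preserves each $V_\mu$, so $(\tau b)(\xi)=\ov{b(\ov\xi)}$. Also $b(-\xi)=b(\xi)$ by (R1). The definition of $\gamma_\sigma$ now gives
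\begin{equation}\label{mult}
h(bub',v)=p\,h(u,v),\qquad h(u,bvb')=\ov p\,h(u,v).
\end{equation}
Fix $u$. By (\ref{par}) and (\ref{mult}),
\begin{equation}\label{pos}
\sum_{\sigma\in\Sigma}\int_\fa|p|^2\,h_{\sigma,s}(u,u)\,ds\ge0
\qquad\text{for all }p\in\cP .
\end{equation}

We claim that $\cP$ is dense in the space of $W_0$-invariant $L^2$-functions on $\Sigma\times\fa$ with weight $|h(u,u)|$. Let $F(\sigma,\zeta)$ be $W_0$-invariant and polynomial in $\zeta$. With $b_j$ as in (\ref{delta}), solve the system
$$
F(\sigma,\zeta)=\sum_ja_j(\zeta)\,b_j(\zeta+\sigma),\qquad\sigma\in\Sigma .
$$
The solution is unique, hence invariant, and $\delta^2a_j\in B$. So $\delta(\zeta)^2F\in\cP$. The weight $|\delta|^4|h(u,u)|$ decreases exponentially, so polynomials are dense in $L^2$ with this weight. Since $\delta\ne0$ almost everywhere, the claim follows.

Thus (\ref{pos}) holds for all bounded invariant $p$. By continuity, every form $h_{\sigma,s}$ is positive semidefinite. Let $M_{\sigma,s}$ be the quotient of $M$ by its kernel.

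\smallskip

{\it The fibers.} Elements $X$ of the diagonal $\fg$ commute with all $P_\mu$. Hence
$$
c_\sigma^{Xu,v}=c_\sigma^{u,vX},\qquad c_\sigma^{uX,v}=c_\sigma^{u,Xv},
$$
and $h_{\sigma,s}$ is invariant under the action (\ref{act}). So $M_{\sigma,s}$ is a unitary $(\fg,K)$-module. By (\ref{mult}), its infinitesimal characters are $\zeta$ and $\zeta+\sigma$.

Let $V$ be an irreducible $G$-module with highest vector $e$. Let $f_1,\dots,f_k:V\to M$ be intertwining maps, with $k>\dim V[-\sigma]$. The multiplicity of $V_\mu$ in $V\otimes V_{\mu+\sigma}$ is at most $\dim V[-\sigma]$. So the maps
$$
V\otimes V_{\mu+\sigma}\to V_\mu,\qquad y\otimes x\mapsto P_\mu f_i(y)x,
$$
are linearly dependent for every $\mu$. It follows that $\det\bigl(c_\sigma^{f_i(e),\tau f_j(e)}\bigr)\equiv0$. Hence the vectors $f_i(e)$ are dependent in $M_{\sigma,s}$, and $V$ occurs in $M_{\sigma,s}$ at most $\dim V[-\sigma]$ times.

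Being unitary and admissible, $M_{\sigma,s}$ is a direct sum of irreducible modules. For regular $s$, Section 4 shows that each of them is $I(\sigma,s)$, and the bound on $K$-types shows that there is at most one. By Lemma 3a, $M_{\sigma,s}\ne0$ for every $\sigma$ and almost every $s$. Thus almost every $M_{\sigma,s}$ is the space of $K$-finite vectors of $I(\sigma,s)$.

\smallskip

{\it Completeness.} By (\ref{par}), sending $u$ to the family of its classes in $M_{\sigma,s}$ defines an isometry into the first integral in (\ref{main}). By (\ref{mult}) and the density of $\cP$, the closure of the image contains the product of each such family with any bounded measurable function. Since the families span every fiber, the isometry is onto.

It intertwines the actions of $\fg$ on $M$. The space $M$ is $\fg$-stable and consists of analytic vectors of $T\otimes T$, so each $X\in\fg$ is essentially skew-adjoint on it. Hence the isometry intertwines the actions of $G$. A generic $W_\fa$-orbit in $\Lambda\times\fa$ splits into $N$ orbits of $W_0$, and different generic $W_\fa$-orbits give inequivalent representations. This proves b).

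Finally, $c_0^{1,1}=1$ and $c_\sigma^{1,1}=0$ for $\sigma\ne0$. This proves c). $\square$

\medskip

{\bf 10. Explicit difference operator.}
By Theorem 1, the $K$-fixed vectors of $T\otimes T$ form the space $L^2(\fa,m(is)\,ds)^{W_0}$, and $B$ is the subspace of polynomials in $\xi=is$. The Casimir operator
$$
Q=-\sum_i{\rm ad}(X_i\otimes1)^2
$$
of the first factor of $K\times K$ preserves $B$. It comes from the overalgebra and does not commute with $G$.

\smallskip

{\sc Theorem 2.} {\it For $b\in B$,
\begin{equation}\label{Q}
Qb(\xi)=\frac18\sum_{\alpha\in S_1}q_\alpha(\xi)\bigl(b(\xi+\alpha)-b(\xi)\bigr),
\end{equation}
where
$$
q_\alpha(\xi)=(\xi_\alpha+1)(\xi_\alpha+2)\,
\frac{\prod_{\beta\in\Delta_1,\ (\beta,\alpha)=1}(\xi_\beta+1)}
{\prod_{\beta\in\Delta_0,\ (\beta,\alpha)=1}\xi_\beta}.
$$
Thus $Q$ involves the imaginary shifts $s\mapsto s-i\alpha$ along the odd roots. The invariants $b_\mu\in V_\mu\otimes V_\mu$, $\mu\in\Lambda^+$, are polynomials of degree $2d(\mu)$. They form an orthogonal basis of $L^2(\fa,m(is)\,ds)^{W_0}$, and $Qb_\mu=(\mu,\mu+2\rho)\,b_\mu$.}

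\smallskip

{\sc Proof.} The statements about $b_\mu$ follow from (A1) and Section 6. For $b\in B$ we have $\sum[Y_i,[Y_i,b]]=-4Qb$. Put $c_\alpha=\sum_ic_\alpha^{Y_i,Y_i}$. By (\ref{odd}) we may take $\Sigma=S_1$, and (\ref{shift}) gives
$$
Qb(\xi)=\frac12\sum_{\alpha\in S_1}c_\alpha(\xi)\bigl(b(\xi+\alpha)-b(\xi)\bigr).
$$
In $A$ we have $\sum X_i^2=\frac34|\rho|^2$. The diagonal Casimir element has eigenvalue $(\xi,\xi)-|\rho|^2$. Therefore
\begin{equation}\label{sum}
\sum_\alpha c_\alpha(\xi)=\Bigl(\sum_i Y_i^2\Bigr)(\xi)=(\xi,\xi)+2|\rho|^2 .
\end{equation}

All vectors of $\Sigma$ have the same length. So Lemma 4a allows poles of $c_\alpha$ only on $H(\beta,0)$ with $\beta\in\Delta_0$, $(\beta,\alpha)=1$. Lemma 4c, applied to $-\alpha$ and $-\beta$, shows that $c_\alpha$ vanishes at all zeros of $q_\alpha$. Hence $c_\alpha/q_\alpha$ is a polynomial.

The map $\beta\mapsto\alpha-\beta$ interchanges the even and the odd roots of $S$ with $(\beta,\alpha)=1$. So $q_\alpha$ has degree 2. At generic points of $\Lambda^++\rho$ all $c_\alpha$ are nonnegative, and by (\ref{sum}) they grow at most quadratically. Hence $c_\alpha=\varkappa q_\alpha$ with a constant $\varkappa$. By (R2) and (\ref{equiv}), $\varkappa$ does not depend on $\alpha$.

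Put $\xi=\rho$ in (\ref{sum}). If $\alpha$ has a negative product with some simple root, then $q_\alpha(\rho)=0$. So only the highest root contributes. For it, the list of heights gives $q_\alpha(\rho)=h(h+1)\rk\fg$, where $h$ is now the Coxeter number of $R$. This number equals $12|\rho|^2$, whence $\varkappa=1/4$. $\square$

\smallskip

{\sc Remark.} In \cite{Ner}, the overalgebra acting on $K$-fixed vectors gives the difference equation for continuous dual Hahn polynomials. The $b_\mu$ are their counterparts in types $D$ and $E$.

\medskip

{\bf 11. Some remarks.}
The sets $\Delta_0$ and $\Delta_1$ are the nonzero weights of the $(+1)$- and $(-1)$-eigenspaces of the Chevalley involution of the dual Lie algebra. So (\ref{main}) can be read as a transfer from the symmetric subgroup of the dual group fixed by this involution. The density (\ref{m}) is, up to a constant, the corresponding ratio of archimedean $L$-factors, with the zero weights omitted.

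For $p$-adic ${\rm GL}(n)$, quotients of a tensor product of two metaplectic theta representations were studied by Savin \cite{Sav} and Kable \cite{Kab}. Chen and Li \cite{CL} express the unramified Plancherel measure of ${\rm O}(n)\backslash{\rm GL}(n)$ through the square of the variety of square-zero matrices, which is the closure of the model orbit of type $A$. They predict that these two objects are dual. Theorem 1 agrees with such a duality in types $D$ and $E$, read in the opposite direction: we decompose the quantization of $\ov\cO\times\ov\cO$, and the symmetric space appears in the answer.

Real forms are not treated here. The double covers of the split real groups have representations annihilated by the same ideal, and this suggests the following.

\smallskip

{\sc Question.} What is the decomposition of the tensor product of such a representation and its conjugate? Does (\ref{ber}) extend to Heckman--Opdam functions with arbitrary multiplicity $k>0$, with $\ch^{-2k}$ on the left and $\Gamma(k+is_\beta)$ in the numerator on the right? Only the case $k=1$ is proved above; split real groups correspond to $k=1/2$.

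\end{document}
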